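# A short proof of the first gap theorem for the total curvature of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Su proved that the least positive total curvature of an infinite tessellation with nonnegative combinatorial curvature is 1/12, and that the extremal polygonal surfaces are a cone and a frustum with a hendecagonal base. Their proof has twenty cases, most of them with many subcases. We give a short proof of the whole theorem, including the equality case, based on parity and on summing the curvature around one face.

## 1. Introduction

A *tessellation* $G=(V,E,F)$ is a locally finite graph embedded in a connected surface without boundary, such that:

1. every face is a closed disc bounded by a cycle of the graph;
2. every edge lies on exactly two faces;
3. two distinct faces that meet do so in one vertex or in one edge.

All vertices and faces have degree at least 3. These are the semiplanar graphs of [HS1]. Write $|\sigma|$ for the degree of a face $\sigma$. The *curvature* of a vertex and the *total curvature* are

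$$\Phi(v)=1-\frac{\deg v}{2}+\sum_{\sigma\ni v}\frac1{|\sigma|},\qquad \Phi(G)=\sum_{v\in V}\Phi(v).$$

Making every face a regular Euclidean polygon of side 1 gives the *polygonal surface* $S(G)$. It is complete, it is flat away from the vertices, and its angle defect at $v$ is $2\pi\Phi(v)$.

Two surfaces appear in the theorem.

- The *cone* $\mathcal C$ consists of eleven plane sectors of angle $30^\circ$, glued cyclically. It is isometric to the circular cone in $\mathbb R^3$ with apex angle $2\arcsin\frac{11}{12}$.
- Cut from the tip of each sector the isosceles triangle with base 1. These eleven triangles form a cap $\mathcal D\subset\mathcal C$. The *frustum* $\mathcal F$ is obtained from $\mathcal C$ by replacing $\mathcal D$ with a regular hendecagon (11-gon) of side 1. It is the surface of a truncated infinite regular pyramid.

**Theorem** (Hua and Su [HS1, Theorem 1.3]). *The least positive total curvature of an infinite tessellation with nonnegative curvature is $\frac1{12}$. A tessellation $G$ with nonnegative curvature has $\Phi(G)=\frac1{12}$ if and only if $S(G)$ is isometric to $\mathcal C$ or to $\mathcal F$.*

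### Previous proofs

Réti had conjectured that the least value is $\frac16$. Hua and Su [HS2] obtained the value $\frac1{12}$ by proving that $\Phi(G)\in\frac1{12}\mathbb Z$. That proof combines the Gauss–Bonnet formula with the theorem of Chen and Chen [CC] that only finitely many vertices have nonzero curvature. It does not identify the extremal surfaces.

The only earlier proof of the full theorem that I know is the one in [HS1]. It goes through the twenty families of positively curved vertex patterns and explores the neighbourhood of each, using dozens of diagrams. A later paper [HS3] bounds the number of curved vertices by a discharging argument, also case by case.

### What is new

The contribution of this note is the proof. The lower bound and the equality case both follow from one statement.

**Proposition.** *Let $G$ be a tessellation with nonnegative curvature and $0<\Phi(G)\le\frac1{12}$. Then either some vertex has curvature $\frac1{12}$, or some face is a hendecagon whose vertices all have curvature $\frac1{132}$. In both cases $\Phi(G)=\frac1{12}$ and all other vertices have curvature zero.*

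The idea is as follows. Let $\sigma$ be an $n$-gon with $7\le n\le 11$. If the other angles at each of its vertices sum to at most $210^\circ$, then these vertices carry total curvature at least $(12-n)/12$, which forces $n=11$. Only three things can spoil the angle bound: a vertex where a square meets two faces of degree at least 7, a face of degree at least 13, or a pentagon. We exclude each in one step.

The proof of the Proposition (Section 2) quotes no result and needs no diagram. Section 3 constructs the isometries, a step that [HS1] leaves to the reader, and gives examples. It uses only classical surface theory.

Some ingredients are borrowed. Parity around an odd polygon is the device, going back to Kepler, by which the Archimedean tilings are classified [GS]. The role of angles that are multiples of $30^\circ$ comes from [HS2]. Curvature is summed around a face in [CC] and [HS1], and it is moved between nearby vertices in [DM] and [HS3].

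## 2. Proof of the Proposition

Measure angles in units of $30^\circ$ and put $\kappa=12\Phi$. A regular $n$-gon has angle $a_n=6-12/n$, and

$$\kappa(v)=12-\sum_{\sigma\ni v}a_{|\sigma|},\qquad a_3=2,\quad a_4=3,\quad a_5=\tfrac{18}5,\quad a_6=4,\quad a_7=\tfrac{30}7 .$$

Write $\kappa(X)$ for the sum of $\kappa$ over the vertices of $X$. In this section "curvature" means $\kappa$. If some vertex has curvature 1 we are done, so we assume throughout that

$$0\le\kappa(v)<1\ \text{ for every vertex } v,\qquad 0<\kappa(V)\le1 .$$

Call a face *large* if its degree is at least 7. The *pattern* of a vertex is the unordered list of the degrees of its faces.

**Lemma 1.** *A vertex on no large face and on exactly $p$ pentagons has curvature $2p/5$. A vertex $v$ of a large $n$-gon has one of the following four types.*

- **(A)** *Its other faces have degrees 3, 4 or 6, and $\kappa(v)$ is the fractional part of $\frac{12}n$.*
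- **(B)** *Its pattern is $(3,k,n)$ with $k\ge7$, and $\kappa(v)=\frac{12}k+\frac{12}n-2$.*
- **(C)** *Its pattern is $(4,k,n)$ with $k\ge7$, and $\kappa(v)=\frac{12}k+\frac{12}n-3$. So the pattern is $(4,7,7)$, $(4,7,8)$, $(4,7,9)$ or $(4,8,8)$.*
- **(D)** *It lies on a pentagon, and its pattern and curvature are in the table below.*

| pattern | $(3,5,n)$ | $(4,5,n)$ | $(5,5,n)$ | $(5,6,7)$ or $(3,3,5,7)$ |
|---|---|---|---|---|
| $\kappa(v)$ | $\frac{12}n+\frac25$ | $\frac{12}n-\frac35$ | $\frac{12}n-\frac65$ | $\frac4{35}$ |

*Proof.* The angles $a_3,a_4,a_6$ are integers and $0\le\kappa<1$. This gives the value in (A). It also gives the first assertion, because $p\le2$: three pentagons leave no room for a fourth face and give curvature $\frac65$.

Two large faces leave an angle of at most $\frac{24}7<a_5$. This has room only for one triangle or one square, which gives (B) and (C).

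A large face and a pentagon leave at most $4+\frac4{35}<a_7$. This has room only for one face of degree at most 6, or for two triangles. With a hexagon or two triangles, $\kappa(v)=\frac{12}n-\frac85$, which forces $n=7$. This gives (D). ∎

We will move curvature between vertices, never taking more from a vertex than it has. Since $\kappa(V)\le1$, **we have a contradiction if every vertex of some $n$-gon ends up with more than $1/n$.**

**Lemma 2.** *Let $\sigma$ be a face of degree at least 8. We can give each vertex of $\sigma$ the amount $\frac2{35}$ for each pentagon containing it, drawing only on vertices that lie on a pentagon and not on $\sigma$.*

*Proof.* Let $P$ be a pentagon. By (D), a vertex of $P$ lies on at most one face of degree at least 8. If it lies on one, then the vertex has degree 3, so that face shares an edge with $P$. Hence the faces of degree at least 8 meet $P$ in disjoint edges. Since 5 is odd, some vertex $w$ of $P$ lies on none of them.

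If $w$ lies on $p$ pentagons, then $\kappa(w)\ge\frac4{35}p$, by the first assertion of Lemma 1 or by (D) with $n=7$. So all pentagons meeting $\sigma$ can simultaneously draw $\frac4{35}$ from such vertices. Each splits this amount between its two vertices on $\sigma$. ∎

### Step 1. No vertex has type (C)

Let $Q$ be the set of vertices of type (C). Each $u\in Q$ lies on exactly one edge that separates two large faces. The other end of that edge is also in $Q$, since otherwise it would have type (B) and curvature $\kappa(u)+1$. This gives a parity rule: *every large face has an even number of vertices in $Q$.*

Call a vertex outside $Q$ an *exit* if it has a neighbour in $Q$. Suppose that $v$ is an exit, with neighbour $u\in Q$. The edge $uv$ separates a square from a face $\sigma$ of degree $n\in\{7,8,9\}$. As $v$ lies on a square and is not in $Q$, it has type (A) or pattern $(4,5,n)$. Thus every exit $v$ lies on exactly one large face, and if this face has degree $n$, then

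$$\kappa(v)\ge\tfrac{12}n-1\ge\tfrac13 .$$

Walk around the square from $u$, away from $v$, until you first reach a vertex $v'\notin Q$. This is an exit, and its large face borders the square along the last edge walked. That edge is not $uv$, so that face is not $\sigma$. Hence $v'\notin\sigma$, and

$$\kappa(\sigma)\le1-\kappa(v')\le\tfrac23 .$$

This excludes $n=7$, where $\kappa(v)\ge\frac57$. It also excludes $n=8$: by parity, $\sigma$ would have at least two vertices outside $Q$, hence at least two exits, each of curvature at least $\frac12$. So the large face of every exit has degree 9. But then $u$ has pattern $(4,7,9)$. By parity the heptagon at $u$ has a vertex outside $Q$, and hence an exit, a contradiction.

So there are no exits. Since $G$ is connected, $Q=\emptyset$ or $Q=V$. If $Q=V$, parity forces every pattern to be $(4,8,8)$, and then $\kappa(V)=0$. Hence $Q=\emptyset$.

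### Step 2. No face has degree 13 or more

Suppose that $\sigma$ has degree $n\ge13$. Call a vertex of $\sigma$ *rich* if its curvature is at least $12/n$. Each rich vertex gives $4/n$ to each of its two neighbours along $\sigma$, and keeps at least $4/n$. We also make the transfers of Lemma 2. By Lemma 1 and $\kappa\ge0$, a vertex $u$ of $\sigma$ that is not rich has one of two forms.

*Pattern $(4,5,n)$.* Here $\kappa(u)=12\left(\frac1n-\frac1{20}\right)$. This is nonnegative, so it is at least $\frac1n-\frac1{20}$. The vertex also receives $\frac2{35}>\frac1{20}$, so it ends with more than $\frac1n$.

*Pattern $(3,k,n)$ with $7\le k\le11$.* Let $uvw$ be the triangle at $u$, where $uv$ is an edge of $\sigma$. If $v$ is rich, then $u$ has received $4/n$. Otherwise $v$, which lies on a triangle, has pattern $(3,l,n)$ with $7\le l\le11$. The $k$-gon borders the triangle along $uw$ and the $l$-gon borders it along $vw$. So $w$ lies on two distinct large faces, its pattern is $(3,k,l)$, and

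$$\kappa(w)=\tfrac{12}k+\tfrac{12}l-2\ge\tfrac2{11}.$$

Let $w$ give $\frac1{11}>\frac1n$ to each of $u$ and $v$. Nothing else is taken from $w$, because it lies on only one triangle, on no pentagon, and not on $\sigma$.

Every vertex of $\sigma$ now has more than $1/n$, a contradiction.

By Steps 1 and 2, a vertex of a large face that is on no pentagon has type (A), or type (B) with $k\le12$. Therefore

$$\kappa(v)\ge\tfrac{12}n-1\quad\text{if $v$ lies on an $n$-gon with $7\le n\le11$ and on no pentagon.}\tag{$*$}$$

### Step 3. There is no pentagon

First, there is no decagon. By $(*)$ and (D), each vertex of a decagon has curvature at least $\frac15$ unless its pattern is $(5,5,10)$. In that case Lemma 2 gives it $\frac4{35}$. All ten vertices would then have more than $\frac1{10}$.

Now Lemma 1 shows that a vertex of a pentagon has curvature at least $\frac25$, unless its pattern is $(5,6,7)$, $(3,3,5,7)$, or $(5,5,n)$ with $7\le n\le9$. In all cases it has curvature at least $\frac4{35}$.

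Suppose that $P$ is a pentagon. Its five vertices cannot all have curvature at least $\frac25$, so $P$ meets a face $\sigma$ of degree 7, 8 or 9. By $(*)$, the vertices of $\sigma$ on no pentagon have curvature at least $\frac13$. So every vertex of $P\cup\sigma$ has curvature at least $\frac4{35}>\frac1{10}$. There are at least $5+7-2=10$ of them, which contradicts $\kappa(V)\le1$.

### Conclusion

Some vertex has curvature strictly between 0 and 1. It lies on a face $\sigma$ whose angle is not an integer, so $n=|\sigma|$ does not divide 12. By Steps 2 and 3, $7\le n\le11$, and $(*)$ holds at every vertex of $\sigma$. Hence

$$1\ \ge\ \kappa(\sigma)\ \ge\ n\left(\tfrac{12}n-1\right)\ =\ 12-n\ \ge\ 1 .$$

Equality holds throughout. So $n=11$, and every vertex of $\sigma$ has $\kappa=\frac1{11}$, that is, $\Phi=\frac1{132}$. This proves the Proposition. ∎

## 3. Proof of the Theorem

We use a classical theorem of Cohn-Vossen [CV]: *a complete, connected, noncompact Riemannian surface whose Gaussian curvature is nonnegative and not identically zero is homeomorphic to the plane.* It is not needed if $G$ is already known to be planar.

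**Lemma 3.** *Let $M$ be a complete, connected, noncompact surface without boundary that is flat except for one cone point $o$ of angle $330^\circ$. Then the exponential map at $o$ is an isometry from $\mathcal C$ onto $M$.*

*Proof.* Rounding off the cone point and applying Cohn-Vossen's theorem shows that $M$ is homeomorphic to the plane. So a simple closed curve made of $m$ geodesic segments bounds a disc, with interior angles $\beta_1,\dots,\beta_m>0$. By the Gauss–Bonnet formula, the total angle defect in the open disc is

$$(2-m)\pi+\beta_1+\dots+\beta_m .$$

This defect is $\pi/6$ if the open disc contains $o$, and 0 otherwise. So $m=1$ is impossible, and $m=2$ is impossible when $o$ is a corner.

Thus a geodesic from $o$ never meets itself or returns to $o$, and by completeness it extends forever. Moreover, two distinct geodesics from $o$ never meet again. The exponential map is therefore defined on all of $\mathcal C$ and is injective. It is surjective because every point is joined to $o$ by a shortest path. Since $M$ is flat away from $o$, its metric in these polar coordinates is $dr^2+r^2d\varphi^2$, which is the metric of $\mathcal C$. ∎

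**The lower bound.** By the Proposition, a positive total curvature is at least $\frac1{12}$.

**The bound is attained.** Take three quadrants of the unit square tiling and one $60^\circ$ sector of the unit triangular tiling. Glue them cyclically along their boundary rays. In the resulting infinite tessellation the angle is $330^\circ$ at the apex and $360^\circ$ at every other vertex. So its total curvature is $\frac1{12}$.

**The equality case.** Both $\mathcal C$ and $\mathcal F$ have total angle defect $30^\circ$, and isometries preserve cone angles. So if $S(G)$ is isometric to either surface, then $\Phi(G)=\frac1{12}$.

Conversely, suppose that $G$ has nonnegative curvature and $\Phi(G)=\frac1{12}$. A finite tessellation has $\Phi(G)=|V|-|E|+|F|\in\mathbb Z$, so $G$ is infinite and $S(G)$ is noncompact. Apply the Proposition. If one vertex carries all the curvature, then $S(G)$ is isometric to $\mathcal C$ by Lemma 3.

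Otherwise the curvature is spread evenly over the vertices of a hendecagon $\sigma$. At each of them the angle outside $\sigma$ is $12-\frac1{11}-a_{11}=7$ units, or $210^\circ$. Replace $\sigma$ by the cap $\mathcal D$, whose boundary angles are $75^\circ+75^\circ=150^\circ$. The new surface $M$ is flat except at the apex of $\mathcal D$, where the angle is $330^\circ$. By Lemma 3 the exponential map is an isometry $\mathcal C\to M$, and it extends the identity map of $\mathcal D$. Replacing $\mathcal D$ by the hendecagon on both sides gives an isometry $\mathcal F\to S(G)$. This proves the Theorem. ∎

**Remark.** The frustum does occur, as the figures in [HS1] show. Here is an explicit construction. Let $e_1,\dots,e_{11}$ be the cyclically oriented edges of a hendecagon, and put, in degrees,

$$(\lambda_1,\dots,\lambda_{11})=(60,90,120,60,90,60,90,60,90,60,90).$$

Attach to $e_i$ a half-infinite row of squares (if $\lambda_i=90$) or of triangles (otherwise), making the angle $\lambda_i$ at the start of $e_i$ and $180-\lambda_i$ at its end. Between rows $i$ and $i+1$, with indices modulo 11, insert a sector of the square or triangular tiling of angle $30+\lambda_i-\lambda_{i+1}\in\{0,60,90\}$. When this angle is 0, glue the two rows directly. Every vertex of the hendecagon then has outside angle $210^\circ$, and all other vertices are flat.
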